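\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{problem}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\nn}{\ensuremath{\mathcal{NN}}}
\newcommand{\rnn}{\ensuremath{\mathcal{RNN}}}
\newcommand{\ernn}[1]{#1\mbox{-}\rnn_P}

\title{Reverse Nearest Neighbors Search in High Dimensions\\
using Nested Grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arthur and Oudot showed that reverse nearest neighbors queries in
$(\R^d,\ell_s)$, $s\in(0,2]$, can be answered with high probability in
polynomial space, and in expected time bounded by a sublinear term plus
an output-sensitive term. We give a short, self-contained proof of their
theorem with the same exponents. A random affine map assigns one dyadic
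cube to each data point, and the query lists the cubes that contain its
own image. Since dyadic cubes are nested or disjoint, a single binary
search handles all scales together. No approximate nearest neighbor
search is needed, nor any table of precomputed answers, and so the
quadratic term disappears from the space bound. The explicit exponents
for $\ell_1$ and $\ell_2$, originally obtained from numerical plots, are
proved here in a slightly stronger form.
\end{abstract}

\section{Introduction}

In {\em Nearest Neighbor} (\nn) search, a set $P$ of $n$ points is
preprocessed so that the point of $P$ closest to a query $q$ can be found
quickly. In high dimensions the standard tool is {\em Locality-Sensitive
Hashing} (LSH), due to Indyk and Motwani~\cite{IM98} and extended to
$\ell_s$-norms by Datar et al.~\cite{DIIM04}. An LSH table is tuned to one
distance scale. To solve the approximate problem $\e$-\nn, where the scale
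is not known in advance, one combines many tables through a reduction such
as that of Har-Peled~\cite{HP01}.

This paper is about {\em Reverse Nearest Neighbors} (\rnn) search, which
asks for all the data points that would have $q$ as a nearest neighbor.
Korn and Muthukrishnan~\cite{KM00} introduced the problem and observed that
it amounts to listing the balls that contain $q$, among $n$ balls of
different radii. In fixed dimension, Cheong, Vigneron and Yon~\cite{CVY09}
achieve linear space and logarithmic query time with a compressed quadtree.
In high dimensions, recent graph-based indexes~\cite{PDG26,HRNN26} perform
well in experiments, while the worst-case guarantee of interest to us is
that of Arthur and Oudot~\cite{AO10}. For any $\e>0$, they answer a query
exactly with high probability, in expected time
$\tilde O(\frac1\e n^\varrho+n^\alpha t)$ and with
$\tilde O(\frac1\e n^{1+\varrho}+n^2)$ space. Here $t$ counts the points
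that are reverse nearest neighbors of $q$ up to a factor $(1+\e)^2$, and in
$\ell_1$ and $\ell_2$ one has $\varrho=1/(1+\Theta(\e^2))$ and $\alpha<\e$
for small $\e$.

Their proof, the only one we know of, builds a separate LSH structure for
each scale. There may be $n$ scales, so most of them must be skipped at
query time. To this end it finds an approximate nearest neighbor $y$ of $q$
with Har-Peled's reduction, discards the scales far below $\|q-y\|$, and
covers the scales far above $\|q-y\|$ with a precomputed list of the
approximate reverse nearest neighbors of $y$. These lists account for the
$n^2$ term.

\paragraph*{Our contributions.}
We show that there is no need to select scales. If the hash functions at
different scales share their projections and shifts, and if their widths
differ by powers of two, then their buckets are nested. All the buckets
containing the query can then be found by one binary search
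(Section~\ref{sec:cubes}). What remains is to add up collision
probabilities (Section~\ref{sec:rnn}). The $\e$-\nn\ structure, the pruning
arguments and the precomputed lists all go away, and we use no external
result beyond textbook properties of stable distributions.

One choice of parameters gives the general bound of~\cite{AO10} without the
$n^2$ space term (Theorem~\ref{thm:general}). Another gives
$\varrho=1/(1+\min\{\e,\e^2\})$ and $\alpha\le\e\varrho$ with
$\tilde O(n^{1+\alpha})$ space, for all $s\in[1,2]$
(Theorem~\ref{thm:explicit}). This implies the explicit bounds
of~\cite{AO10} for $s=1$ and $s=2$, which rest there on numerical evidence.
The radii play no special role in the proof, so the bichromatic problem is
solved as well.

The ingredients have precedents. Rounding the radii geometrically, and
adding a coordinate to limit the collisions with very close points, both
come from~\cite{AO10}; we put that coordinate on the data points instead of
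the query. Storing a ball in quadtree cells of comparable size is the
approach of~\cite{CVY09}. Nested grids over stable projections are used for
\nn\ search in the LSB-tree of Tao et al.~\cite{TYSK09}, and the LSH
Forest~\cite{BCG05} is a related multiscale index. The search in
Section~\ref{sec:cubes} adapts the binary search on prefix lengths of
Waldvogel et al.~\cite{WVTP97}. Shortening the hash keys to reduce
duplicate collisions, as in Theorem~\ref{thm:explicit}, is analyzed for
equal radii by Ahle, Aum\"uller and Pagh~\cite{AAP17}. What we add is the
observation that these ideas combine into a direct solution of \rnn\
search.

\section{Preliminaries}\label{sec:prelim}

\subsection{Problem statement and notations}

Fix $s\in(0,2]$ and write $\|x\|=(\sum_i|x_i|^s)^{1/s}$. Let $n\ge2$, and
let $P\subset\R^d$ be a set of at most $n$ points, each with a radius
$r_p>0$. For $q\in\R^d$ and $\eta>0$, put
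\begin{align*}
\rnn_P(q)&=\{p\in P\setminus\{q\} : \|p-q\|\le r_p\},\\
\ernn{\eta}(q)&=\{p\in P\setminus\{q\} : \|p-q\|\le(1+\eta)\,r_p\}.
\end{align*}
When $r_p$ is the distance from $p$ to $P\setminus\{p\}$, these are the sets
of {\em reverse nearest neighbors} and {\em reverse $\eta$-nearest
neighbors} of $q$. Our results hold for arbitrary positive radii.

\begin{problem}[\rnn]
Preprocess $P$ so that $\rnn_P(q)$ can be reported for any $q\in\R^d$.
\end{problem}

We measure costs as in~\cite{AO10}. Arithmetic operations and floors take
unit time, and so do distances and inner products; multiplying the time
bounds by $d$ accounts for their true cost. Space bounds leave out the
input points and the descriptions of the hash functions. Probabilities and
expectations refer to the preprocessing, for an arbitrary fixed query. The
notation $\tilde O$ hides powers of $\log n$.

\subsection{Locality-sensitive hashing in affine spaces}

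Let $X$ be a symmetric $s$-stable random variable. This means that, if the
coordinates of a vector $a$ are independent copies of $X$, then $a\cdot x$
is distributed as $\|x\|X$ for every $x$. Such a variable exists and has a
continuous positive density. It is a Cauchy variable when $s=1$, and
$\E|X|<\infty$ when $s>1$; see~\cite{Zol86}. Given a width $w>0$, define
\begin{equation}\label{eq:Phi}
\Phi(l)=\E\max\{0,\ 1-l|X|/w\}\qquad(l\ge0).
\end{equation}
This function is positive and strictly decreasing, with $\Phi(0)=1$. It is
the collision probability of~\cite{DIIM04}, which appears in integral form
as Eq.~(1) of~\cite{AO10}. We need the computation of~\cite{DIIM04} in the
following form, where one shift serves many grid sizes.

\begin{lem}\label{lem:collision}
Let $a$ be as above, let $b$ be uniform in $[0,1)$ and independent of $a$,
and let $1/u$ be a positive integer. Then, for all $x,y$,
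\[
\Pr\left\{\left\lfloor\frac{a\cdot x+b}{u}\right\rfloor
=\left\lfloor\frac{a\cdot y+b}{u}\right\rfloor\right\}
=\Phi\left(\frac{w\|x-y\|}{u}\right).
\]
\end{lem}
\begin{proof}
Given $a$, the number $a\cdot x+b$ is uniform modulo $u$, so the two floors
agree with probability $\max\{0,1-|a\cdot(x-y)|/u\}$. Now average over $a$,
using that $a\cdot(x-y)$ is distributed as $\|x-y\|X$.
\end{proof}

\section{Exhaustive point location among dyadic cubes}\label{sec:cubes}

A {\em dyadic cube} in $\R^k$ is a set $u\,(z+[0,1)^k)$, where $z\in\Z^k$
and the side $u$ is an integer power of $2$. We write $Q_u(x)$ for the
dyadic cube of side $u$ that contains $x$. If two dyadic cubes meet and the
side of the first is at least that of the second, then the first contains
the second.

\begin{lem}\label{lem:cubes}
Let $C_i=Q_{u_i}(x_i)$, $1\le i\le N$, be dyadic cubes in $\R^k$, not
necessarily distinct. Assume that each $u_i$ and each coordinate of each
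$x_i$ can be obtained in constant time. There is a data structure of size
$O(N\log 2N)$ which, given $x\in\R^k$, lists the indices $i$ such that
$x\in C_i$, in time $O(k\log^2 2N)$ plus $O(1)$ per index listed.
\end{lem}
\begin{proof}
If $N=1$, test the cube directly. Otherwise, number the cubes so that
$u_1\ge\dots\ge u_N$. Call the first $\lceil N/2\rceil$ cubes {\em large}
and the others {\em small}, and let $u=u_{\lceil N/2\rceil}$. Each small
cube $C_i$ lies in $Q_u(x_i)$, which we call a {\em marker}. We store:
\begin{itemize}
\item the distinct markers, each represented by one index $i$, in the
lexicographic order of their corners;
\item a link from each marker to the last large cube containing it, and
from each large cube to the last earlier cube containing it, whenever
these exist;
\item recursively, one structure for the large cubes and one for the small
cubes.
\end{itemize}
The large cubes that contain a given marker form a decreasing chain, so
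following the links from that marker lists exactly these cubes.

Given $x$, look for $Q_u(x)$ among the markers by binary search. If it is
absent, then no small cube contains $x$, and we recurse on the large cubes.
If it is present, we list the large cubes containing it by following the
links. These are exactly the large cubes containing $x$, because their
sides are at least $u$. We then recurse on the small cubes.

There are $O(\log 2N)$ levels of recursion, and each level stores $O(N)$
indices in total. At each level, a query performs one binary search, which
makes $O(\log 2N)$ comparisons of cost $O(k)$.
\end{proof}

\section{From dyadic cubes to exact \rnn}\label{sec:rnn}

\subsection{Overview of the reduction}

We map $\R^d$ to $\R^k$ at random, and replace the ball around $p$ by one
dyadic cube of side proportional to its radius. The probability that the
image of $q$ falls into this cube depends only on the ratio of $\|p-q\|$ to
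that radius, so all scales obey the same estimate. Because sides must be
powers of $2$, we first round the radii and split $P$ into a few classes,
within which radii differ by powers of $2$. A class may span any number of
scales, and Lemma~\ref{lem:cubes} searches them all together.

\subsection{Details of the reduction}

Given $\e>0$, set
\[
m=\left\lceil\frac{2}{\log_2(1+\e)}\right\rceil=O(1+1/\e),
\qquad \gamma=(1+\e)^{3/2}.
\]
The construction has three parameters, to be chosen in
Section~\ref{sec:complexity}: the width $w>0$, a height $h\in[0,1)$, and an
integer $k\ge1$. Put $L=\lceil 2\,\Phi(1)^{-k}\ln n\rceil$. The
preprocessing runs in time polynomial in $n$, $k$ and $L$, and goes as
follows.
\begin{enumerate}
\item[i.] Round each radius up to $R_p=2^{i_p/m}$, where
$i_p=\lceil m\log_2r_p\rceil$, so that
\begin{equation}\label{eq:round}
r_p\le R_p\le(1+\e)^{1/2}\,r_p.
\end{equation}
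Partition $P$ into at most $m$ {\em classes} according to $i_p$ modulo $m$.
\item[ii.] Lift each $p\in P$ to
$\hat p=((1-h^s)^{1/s}p,\ hR_p)\in\R^{d+1}$.
\item[iii.] For each class, let $R$ be its largest rounded radius, and
build $L$ independent {\em tables} as follows. Draw a $k\times(d+1)$ matrix
$A$ of independent copies of $X$ and, independently, a uniform vector
$b\in[0,1)^k$. Define
\[
F(x)=\frac{Ax}{wR}+b,\qquad C_p=Q_{R_p/R}(F(\hat p))
\quad\mbox{for $p$ in the class},
\]
and store the cubes $C_p$ by Lemma~\ref{lem:cubes}.
\end{enumerate}
Step iii makes sense because $R/R_p\in\{1,2,4,\dots\}$ within a class. The
points $F(\hat p)$ are not stored: each of their coordinates is recomputed
on demand with one inner product.

A query $q$ is answered in two steps.
\begin{enumerate}
\item[1.] Let $\hat q=((1-h^s)^{1/s}q,\ 0)$. In every table, list the
points $p$ such that $F(\hat q)\in C_p$. We say that they {\em collide}
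with $q$ in that table.
\item[2.] Return the listed points $p\ne q$ that satisfy $\|p-q\|\le r_p$,
marking them to avoid duplicates.
\end{enumerate}

\subsection{Correctness of the output}

Consider the decreasing function
\[
\varphi(l)=\Phi\left((h^s+(1-h^s)\,l^s)^{1/s}\right),
\qquad\mbox{for which }\varphi(1)=\Phi(1).
\]
Fix $p\in P$ and a table of its class. Apply Lemma~\ref{lem:collision} to
each of the $k$ independent coordinates of $F$, with $x=\hat p/(wR)$,
$y=\hat q/(wR)$ and $u=R_p/R$. Since
$\|\hat p-\hat q\|^s=h^sR_p^s+(1-h^s)\|p-q\|^s$, we get
\begin{equation}\label{eq:key}
\Pr\{p\mbox{ collides with }q\}
=\Phi\left(\frac{\|\hat p-\hat q\|}{R_p}\right)^k
=\varphi\left(\frac{\|p-q\|}{R_p}\right)^k.
\end{equation}

\begin{lem}\label{lem:correct}
The output equals $\rnn_P(q)$ with probability at least $1-1/n$.
\end{lem}
\begin{proof}
Step 2 returns only points of $\rnn_P(q)$. If $p\in\rnn_P(q)$, then
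$\|p-q\|\le R_p$. By~(\ref{eq:key}), the probability that $p$ collides with
$q$ in none of its $L$ tables is at most $(1-\Phi(1)^k)^L\le n^{-2}$. A
union bound over $p$ concludes the proof.
\end{proof}

\subsection{Complexity}\label{sec:complexity}

From now on, let $t=|\ernn{\e(2+\e)}(q)|$, and note that
$1+\e(2+\e)=(1+\e)^2$.

\begin{lem}\label{lem:cost}
The data structure has size $O(Ln\log n)$, and the expected query time is
\[
O\left(L\left(mk\log^2n+n\,\varphi(\gamma)^k+t\,\varphi(0)^k\right)\right).
\]
\end{lem}
\begin{proof}
Each point belongs to $L$ tables, so Lemma~\ref{lem:cubes} gives the size.
By the same lemma, the query spends $O(k\log^2n)$ time in each of at most
$mL$ tables, plus $O(1)$ per collision. At most $t+1$ points $p$, possibly
including $q$, satisfy $\|p-q\|\le(1+\e)^2r_p$. By~(\ref{eq:key}), each of
them causes at most $L\varphi(0)^k$ collisions in expectation. Every other
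point satisfies $\|p-q\|>\gamma R_p$ by~(\ref{eq:round}), and so causes at
most $L\varphi(\gamma)^k$. The contribution $L\varphi(0)^k\le L$ of the
extra point is absorbed by the first term.
\end{proof}

It remains to choose the parameters.

\begin{thm}\label{thm:general}
Let $s\in(0,2]$ and $\e,w>0$. Put
\[
p_0=\Phi\Big(\frac1{1+\e}\Big),\qquad p_1=\Phi(1),\qquad
p_2=\Phi\Big(\big((1+\e)^s+(1+\e)^{-s}-1\big)^{1/s}\Big),
\]
and let $\varrho=\frac{\ln p_1}{\ln p_2}<1$ and
$\alpha=\varrho\,(1-\frac{\ln p_0}{\ln p_1})$. Then \rnn\ queries in
$(\R^d,\ell_s)$ can be answered correctly with probability at least
$1-1/n$, using $\tilde O(n^{1+\varrho}/p_1)$ space, in expected time
\[
\tilde O\left(\Big(1+\frac1\e\Big)\frac{n^\varrho}{p_1}
\Big(\frac1{\ln(1/p_2)}+1\Big)
+\frac{n^\alpha}{p_1}\,|\ernn{\e(2+\e)}(q)|\right).
\]
\end{thm}
\begin{proof}
Take $h=1/(1+\e)$ and $k=\lceil\ln n/\ln(1/p_2)\rceil$. Then
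$\varphi(0)=p_0$ and $\varphi(\gamma)\le\varphi(1+\e)=p_2<p_1$. Moreover,
\[
p_2^k\le\frac1n,\qquad p_1^k\ge p_1n^{-\varrho},\qquad
p_0^k\le n^{-\ln p_0/\ln p_2}=n^{\alpha-\varrho}.
\]
In particular $L=\tilde O(n^\varrho/p_1)$. Now apply
Lemmas~\ref{lem:correct} and~\ref{lem:cost}.
\end{proof}

This is the query time of~\cite[Theorem~5.3]{AO10}, whose factor $1/\e$
counts buckets and is to be read as at least $1$. The space bound is that
of~\cite[Theorem~5.4]{AO10} without its factor $1/\e$ and without its
additive term $\sum_{y\in P}|\ernn{\e}(y)|$.

\paragraph{Cases $s=1$ and $s=2$.}
For explicit exponents it is easier to take $h=0$, so that no lifting takes
place, and to shorten the keys instead. We treat all $s\in[1,2]$ together,
beginning with the choice of $w$.

\begin{lem}\label{lem:width}
For each $s\in[1,2]$ there is a constant $\theta\in(0,1)$ such that, for
every $\e>0$, some width $w$ gives $\Phi(\gamma)=\theta$ and
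$\Phi(1)^{1+\e}\ge\theta$.
\end{lem}
\begin{proof}
Let $T(z)=\Pr\{|X|>z\}$ and $H(z)=\int_0^zT=\E\min\{|X|,z\}$.
By~(\ref{eq:Phi}), we have $1-\Phi(w/z)=H(z)/z$.

As $z\to\infty$, the ratio $zT(z)/H(z)$ tends to $0$. Indeed, if $s>1$,
then $zT(z)\to0$ and $H(z)\to\E|X|>0$. If $s=1$, then $zT(z)$ tends to a
positive constant, and hence $H(z)\to\infty$. So there is a constant
$z_0>0$ such that $zH'(z)=zT(z)\le H(z)/3$ for $z\ge z_0$. In other words,
$H(z)/z^{1/3}$ is nonincreasing on $[z_0,\infty)$.

Take $\theta=1-H(z_0)/z_0$ and $w=\gamma z_0$. Then $\Phi(\gamma)=\theta$
and
\[
1-\Phi(1)=\frac{H(\gamma z_0)}{\gamma z_0}
\le\gamma^{-2/3}\,\frac{H(z_0)}{z_0}=\frac{1-\theta}{1+\e}.
\]
By Bernoulli's inequality,
$\Phi(1)^{1+\e}\ge1-(1+\e)(1-\Phi(1))\ge\theta$.
\end{proof}

\begin{thm}\label{thm:explicit}
Let $s\in[1,2]$ and $\e>0$. Put
\[
\varrho=\frac1{1+\min\{\e,\e^2\}},\qquad\alpha=\min\{1,\e\}\,\varrho.
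\]
Then \rnn\ queries in $(\R^d,\ell_s)$ can be answered correctly with
probability at least $1-1/n$, using $\tilde O(n^{1+\alpha})$ space, in
expected time
\[
\tilde O\left(\Big(1+\frac1\e\Big)n^\alpha+n^\varrho
+n^\alpha\,|\ernn{\e(2+\e)}(q)|\right).
\]
\end{thm}
\begin{proof}
Note that $\e\alpha=1-\varrho$ and $\alpha\le\varrho$, so
$(1+\e)\alpha\le1$. Take $h=0$, so that $\varphi=\Phi$. Take $w$ from
Lemma~\ref{lem:width}, and
$k=\lceil(1+\e)\alpha\ln n/\ln(1/\theta)\rceil=O(\log n)$. Then
\[
\Phi(1)^k\ge\theta^{k/(1+\e)}\ge\theta\,n^{-\alpha},\qquad
n\,\Phi(\gamma)^k=n\,\theta^k\le n^{1-(1+\e)\alpha}=n^{\varrho-\alpha}.
\]
In particular $L=\tilde O(n^\alpha)$. Now apply Lemmas~\ref{lem:correct}
and~\ref{lem:cost}.
\end{proof}

The specialized versions of~\cite[Theorem~5.3]{AO10} claim query time
$\tilde O(\frac1\e n^\varrho+n^\alpha t)$ with $\alpha\le\e\varrho$, where
\[
\varrho\le\frac1{1+\min\{\e^2,\sqrt\e\}/4}\quad(s=1),\qquad\qquad
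\varrho\le\frac1{1+\e^2/(1+\e)}\quad(s=2).
\]
Theorem~\ref{thm:explicit} implies both. Its exponents satisfy
$\alpha\le\min\{\varrho,\e\varrho\}$, and $\min\{\e,\e^2\}$ is at least as
large as both $\min\{\e^2,\sqrt\e\}/4$ and $\e^2/(1+\e)$.

\subsection{Bichromatic \rnn}

In the bichromatic problem we are given two finite sets $B,Y\subset\R^d$. A
query $q$ asks for the points $p\in B\setminus\{q\}$ that are at least as
close to $q$ as to any point of $Y\setminus\{p\}$. Take $P=B$, and let $r_p$
be the distance from $p$ to $Y\setminus\{p\}$. (If that set is empty, then
$p$ belongs to the answer for every $q\ne p$ and is stored separately.)
Since Theorems~\ref{thm:general} and~\ref{thm:explicit} allow arbitrary
positive radii, they apply as they stand with $n=\max\{|B|,|Y|\}$. This
yields~\cite[Theorem~5.5]{AO10} and its two special cases, again without
the quadratic space term.

\section{Conclusion}

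The theorem of Arthur and Oudot follows from one collision
formula~(\ref{eq:key}) and one search among dyadic cubes. The argument uses
nothing about the radii except their positivity, so it also covers reverse
$j$-nearest neighbors for a value of $j$ fixed at preprocessing time. Nor
does it use the triangle inequality, which fails for $s<1$.

The argument does rely on the buckets being nested across scales. This is
automatic for grids, but not for an arbitrary locality-sensitive family. We
have not tried to optimize the exponents, and it would be interesting to
know whether the sharper Euclidean hash families admit nested versions that
are equally easy to search.

\end{document}
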